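# Polystability on Kähler–Einstein log Fano pairs via Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dailly proved that the adapted tangent sheaf and the adapted canonical extension of a Kähler–Einstein log Fano pair are polystable. We give a short proof. It computes the degree of a subsheaf from the singular metric itself, by the Lelong–Jensen formula on an affine open subset of the given cover.

## 1. Introduction

Let $(X,\Delta)$ be a log Fano pair of dimension $n$ with standard coefficients. Thus $X$ is a normal complex projective variety, $\Delta=\sum(1-\frac1{m_i})\Delta_i$, the pair is klt, and $-(K_X+\Delta)$ is ample. Let $f:Y\to X$ be a finite surjective morphism from a normal variety such that each $f^*\Delta_i$ is $m_i$ times a reduced divisor. Such an $f$ is called *strictly adapted* if it is also Galois, which we shall not need.

Put $H=-f^*(K_X+\Delta)$. For a torsion-free sheaf $\mathcal F$ on $Y$, write $\deg\mathcal F=c_1(\mathcal F)\cdot H^{n-1}$ and $\mu(\mathcal F)=\deg\mathcal F/\operatorname{rk}\mathcal F$.

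**Theorem** (Dailly [Dai26, Theorem A]). *If $(X,\Delta)$ has a singular Kähler–Einstein metric, then the adapted tangent sheaf $\mathcal T=\mathcal T_{X,\Delta,f}$ and the adapted canonical extension $\mathcal E=\mathcal E_{X,\Delta,f}$ are polystable with respect to $H$.*

**Previous work.** The smooth case is due to Kobayashi and Lübke for $\mathcal T$ (see [Kob]) and to Tian [Tia] for $\mathcal E$. Li [Li] proved semistability for log smooth pairs. Druel, Guenancia and Păun [DGP] treated $\Delta=0$, developing a method of Enoki and Guenancia [Gue16]. Dailly extended their argument to pairs.

More recently, Guenancia [XZ, Appendix B] proved semistability of the canonical extension for K-semistable log Fano pairs. Related polystability criteria were given by Jinnouchi [Jin], for Hermite–Einstein metrics with $L^2$ curvature and growth conditions, and by de Borbon [dB], for cone metrics.

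**What is new.** The proofs in [DGP, Dai26] compute slopes with a two-parameter family of approximate metrics. These are not Einstein, and most of the work goes into the resulting error terms. We use the Einstein metric directly. Two observations make this possible.

1. Jensen's formula computes degrees as soon as the metric has polynomial growth and is equivalent to a smooth metric in codimension one. No bound on the full curvature tensor is needed.
2. The cover $Y$ is already an orbifold chart at the general points above $\Delta$. So both properties follow from the ordinary Laplacian estimate on a resolution of $Y$.

This removes the following parts of [Dai26]:

- the orbifold versions of the theorems of Yau and Demailly, and the conic estimates;
- the smooth convergence of approximate metrics and the analysis of their error terms;
- the deformation of the canonical extension and the re-embedding of its subsheaves;
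- the auxiliary Kawamata cover and the transfer of stability between covers.

One identity, (6) below, gives semistability and polystability for both sheaves. The Laplacian estimate is a known statement about a scalar equation, and it is also an input of [Dai26, §2.2]. Its short proof is included in the appendix.

## 2. Setting and standard tools

We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and put $X^*=X_{\rm reg}\setminus\operatorname{Supp}\Delta$. For a $\mathbb Q$-divisor $R$ on a manifold, $\ell_R$ denotes a function such that $dd^c\ell_R-[R]$ is smooth. Locally $\ell_R=\sum r_i\log|s_i|^2+\text{smooth}$, where $R=\sum r_i\{s_i=0\}$.

### The metric

Choose $m\ge1$ with $m(K_X+\Delta)$ Cartier, and generators $\tau_\alpha$ of $\mathcal O_X(m(K_X+\Delta))$ on a Zariski open cover $(X_\alpha)$. A singular Kähler–Einstein metric is a current $\omega_{KE}=dd^c\phi_\alpha$, where the $\phi_\alpha$ are locally bounded plurisubharmonic functions with

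$$\phi_\alpha-\phi_\beta=\tfrac1m\log|\tau_\alpha/\tau_\beta|^2,\qquad (dd^c\phi_\alpha)^n=e^{-\phi_\alpha}\big(i^{mn^2}\tau_\alpha\wedge\bar\tau_\alpha\big)^{1/m}.\tag{1}$$

It is a smooth Kähler metric on $X^*$ [BBEGZ, §3].

### The sheaves

There is a smooth Zariski open set $Y^\circ\subset f^{-1}(X_{\rm reg})$, with complement of codimension at least two in $Y$, whose points are of two types:

* **(a)** points above $X^*$;
* **(b)** points where, in local coordinates, $f(z)=(z_1^{m_i},z_2,\dots,z_n)$ and $\Delta=(1-\frac1{m_i})\{x_1=0\}$.

The sheaves $\mathcal T$ and $\mathcal E$ of [Dai25, Dai26] are reflexive, so it suffices to describe them on $Y^\circ$, where they are locally free. The subsheaf $\mathcal T\subset f^*T_X$ equals $f^*T_X$ near points of type (a), and $T_Y$ near points of type (b).

The sheaf $\mathcal E$ is the extension of $\mathcal T$ by $\mathcal O_Y$ defined by the first Chern class of the pair. Over $X_\alpha$ it is $\mathcal O\oplus\mathcal T$, and its sections $(a_\alpha,v)$ glue by

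$$a_\alpha-a_\beta=\tfrac1m\,d\log(\tau_\alpha/\tau_\beta)(v).$$

Multiplying this cocycle by a nonzero constant does not change the sheaf.

Let $Y^*\subset Y^\circ$ be the set of points of type (a) at which $f$ is étale.

### The resolution

By Hironaka's theorem there are a projective resolution $\nu:Z\to Y$, isomorphic over $Y_{\rm reg}$, and an effective $\mathbb Q$-divisor $E$ over $Y_{\rm sing}$ such that $\nu^*H-E$ is ample. We regard $Y^\circ$ as a subset of $Z$ and put $g=f\circ\nu$. We can write

$$\omega:=g^*\omega_{KE}=\theta+dd^c\varphi,\qquad \theta+dd^c\ell_E=\eta+[E],$$

with $\theta\ge0$ smooth, $\varphi$ bounded and $\eta$ Kähler.

Let $R=R^+-R^-$ be the $\mathbb Q$-divisor $\frac1m\operatorname{div}(g^*\tau_\alpha)$, split into its positive and negative parts. Here $\tau_\alpha$ is pulled back as a rational pluricanonical form. For suitable choices of $\ell_{R^\pm}$, equation (1) becomes

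$$\omega^n=e^{-\varphi+\ell_{R^+}-\ell_{R^-}}\,\eta^n.\tag{2}$$

Put $\Sigma=\operatorname{Supp}E\cup\operatorname{Supp}R$. It does not meet $Y^*$. Moreover, **$\Sigma$ contains no point of type (b)**, because $x_1^{-(1-1/m_i)}dx_1$ pulls back to $m_i\,dz_1$.

### Two standard facts

**(L) The Laplacian estimate.** *There are constants $A,C>0$ such that $\omega\le Ce^{-A\ell_E-\ell_{R^-}}\eta$ as currents on $Z\setminus\Sigma$.*

See [Gue13, Proposition 4.1], which follows [Pău, BBEGZ], or the appendix.

**(BT) Bedford–Taylor calculus** ([Dem, Ch. III, §§3–4], [GZ, Ch. 3]). Since $\omega$ has bounded potentials, the following hold.

* The powers $\omega^k$ are closed positive currents with no mass on proper analytic subsets, and $\int_Z\omega^n=H^n$.
* For a prime divisor $P\subset Z$, the positive measure $[P]\wedge\omega^{n-1}$ has no mass on proper analytic subsets of $P$. Its total mass is $\nu_*P\cdot H^{n-1}$, which is zero if $P$ is exceptional.
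* If $s\not\equiv0$ is a local holomorphic function, then $\log|s|^2\,\omega^{n-1}$ has locally finite mass, and the Poincaré–Lelong formula $dd^c(\log|s|^2\,\omega^{n-1})=[\operatorname{div}s]\wedge\omega^{n-1}$ holds.

## 3. The two Hermitian metrics

Put $c=\frac1{n+1}$. On $X^*$, with $\phi=\phi_\alpha$, define

$$|v|^2=\sum\phi_{j\bar k}v_j\bar v_k,\qquad |(a,v)|^2=c\,|a-\partial\phi(v)|^2+|v|^2.\tag{3}$$

By (1) and the gluing rule, $a_\alpha-\partial\phi_\alpha(v)$ does not depend on $\alpha$. So (3) pulls back to smooth metrics on $\mathcal T$ and $\mathcal E$ over the set of points of type (a). From now on, $(\mathcal V,h)$ denotes either of these two sheaves with its metric.

The first lemma is the classical local computation [Tia]. We derive it from Calabi's cone ansatz. Write $K_h=\sum\phi^{j\bar k}\Theta(h)_{j\bar k}$ for the mean curvature.

**Lemma 1.** *On $Y^*$ we have $K_h=\kappa\,\mathrm{id}$, where $\kappa=1$ for $\mathcal T$ and $\kappa=\frac n{n+1}$ for $\mathcal E$.*

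*Proof.* Work on a small coordinate ball $B\subset X^*$. By (1), $\det(\phi_{j\bar k})=e^{-\phi}|J|^2$ with $J$ holomorphic and nowhere zero. The mean curvature of the tangent bundle of a Kähler manifold is its Ricci endomorphism. This settles the case of $\mathcal T$.

For $\mathcal E$, identify $(a,v)$ with the vector $a\,\partial_w+v$ on $\mathbb C_w\times B$. The Levi form of $\Psi=e^{c(\phi-w-\bar w)}$ is $c\Psi h$, so $c\Psi h$ is a Kähler metric. Its determinant is

$$(c\Psi)^{n+1}\,c\,\det(\phi_{j\bar k})=c^{n+2}|e^{-w}J|^2,$$

so it is Ricci-flat. Its curvature is $\Theta(h)-c\,\partial\bar\partial\phi\cdot\mathrm{id}$, which involves only the forms $dz_j\wedge d\bar z_k$. The trace of such a form with respect to $c\Psi h$ is $(c\Psi)^{-1}$ times its trace with respect to $(\phi_{j\bar k})$. Hence $K_h-cn\,\mathrm{id}=0$. ∎

Since $H$ is ample, every nonempty Zariski open subset of $Y^*$ contains a set

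$$U=\{\sigma\ne0\},\qquad 0\neq\sigma\in H^0(Y,qH),$$

for a sufficiently divisible $q>0$. For such a $U$, put

$$D=\tfrac1q\nu^*\operatorname{div}\sigma=\sum d_iD_i,\qquad \rho=-\tfrac1q\log|\sigma|^2,$$

where the norm is defined by the weights $q\,\phi_\alpha\circ f$. Scale $\sigma$ so that $\rho\ge1$. Then $U=Z\setminus\operatorname{Supp}D$ and

$$\rho=-\ell_D+O(1),\qquad dd^c\rho=\omega-[D]\quad\text{on }Z.$$

In particular, $\rho$ is a smooth exhaustion function of $U$, and $dd^c\rho=\omega$ on $U$.

**Lemma 2.**

1. *Near each point of $Y^\circ$, the metric $h$ is uniformly equivalent to a smooth metric on $\mathcal V$.*
2. *In any algebraic frame of $\mathcal V|_U$, the matrix of $h$ lies between $e^{-C\rho}I$ and $e^{C\rho}I$ for some $C$.*

*Proof.* Work in a small coordinate neighbourhood of an arbitrary point of $Z$. Let $\zeta$ be a local equation of $\Sigma$ with $|\zeta|\le1$, and write $\phi=\phi_\alpha\circ g$. We claim that, for some $C$ and $N$,

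$$\|(\phi_{j\bar k})\|+\|(\phi_{j\bar k})^{-1}\|+|\partial\phi|\le C|\zeta|^{-N}.\tag{4}$$

The bound on the first term is (L). The bound on the second follows by Cramer's rule, since (2) bounds the determinant below by a constant times a power of $|\zeta|$.

For the third term, use the interior gradient estimate for the Euclidean Laplacian [GT, §3.4]:

$$|\partial\phi(z)|\le C\Big(\varepsilon^{-1}\sup_{B(z,\varepsilon)}|\phi|+\varepsilon\sup_{B(z,\varepsilon)}\Big|\sum_j\phi_{j\bar j}\Big|\Big).$$

By mollification it applies whenever the distributional Laplacian is bounded. Take $\varepsilon$ to be a small fixed multiple of $|\zeta(z)|$, so that $|\zeta|\ge|\zeta(z)|/2$ on the ball. Since $\phi$ is bounded, (4) follows.

On $Y^*$ the map $g$ is étale, so $h$ is given by (3) in these coordinates. Use the frame $(\partial_{z_j})$ for $\mathcal T$, and the frame $(1,0),(0,\partial_{z_j})$ for $\mathcal E$. By (4), the matrix of $h$ and its inverse are $O(|\zeta|^{-N'})$ for some $N'$.

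At a point of type (b), $\zeta$ is a unit and this frame is a local basis of $\mathcal V$. At a point of type (a), $h$ is already smooth. This proves part 1.

An algebraic frame over $U$ differs from the coordinate frame by a meromorphic matrix which, like its inverse, has poles only along $D$. These two matrices and $1/\zeta$ are locally $O(e^{C\rho})$. Part 2 follows because $Z$ is compact and $\rho\ge1$. ∎

## 4. Proof of the theorem

Let $\mathcal F\subset\mathcal V$ be a saturated subsheaf of rank $r\ge1$. Choose $U$ as above, so small that $\mathcal V|_U$ has an algebraic frame whose first $r$ vectors $e_1,\dots,e_r$ generate $\mathcal F|_U$. Let $p$ be the $h$-orthogonal projection onto $\mathcal F|_U$.

**Step 1. Jensen's formula.** For a regular value $t$ of $\rho$, let $\lambda_t$ be the positive measure $d^c\rho\wedge\omega^{n-1}$ on the compact hypersurface $\{\rho=t\}$. Let $u\in C^\infty(U)$. Stokes' theorem for the form $(u\,d^c\rho+(t-\rho)\,d^cu)\wedge\omega^{n-1}$ gives Demailly's Lelong–Jensen formula [Dem, Ch. III, §6]:

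$$\int u\,d\lambda_t=\int_{\{\rho<t\}}u\,\omega^n+\int_U(t-\rho)_+\,dd^cu\wedge\omega^{n-1}.\tag{5}$$

We let $t\to\infty$ through regular values.

First take $u\in C^\infty(Z)$. By (BT), $\int_U dd^cu\wedge\omega^{n-1}=0$, so we may replace $(t-\rho)_+$ by $-\min(\rho,t)$ in (5). Dominated convergence and Poincaré–Lelong give

$$\int u\,d\lambda_t\longrightarrow\int_Zu\,\omega^n-\int_Z\rho\,dd^cu\wedge\omega^{n-1}=\int_Zu\,[D]\wedge\omega^{n-1}.$$

Thus $\lambda_t$ converges weakly on $Z$ to $\lambda:=[D]\wedge\omega^{n-1}$.

**Step 2. The boundary term computes the degree.** Now take

$$u=\log|e_1\wedge\dots\wedge e_r|_h^2.$$

By Lemma 2(2), $u/\rho$ is bounded on $U$.

The rational section $e_1\wedge\dots\wedge e_r$ of $\det\mathcal F$ has no zeros or poles on $U$. Its divisor on $Y$ is therefore $\sum b_i\,\nu_*D_i$, summed over the non-exceptional components of $D$. Near a general point of such a component $D_i=\{z_1=0\}$, the saturated subsheaf $\mathcal F$ is a subbundle. There Lemma 2(1) gives

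$$u=b_i\log|z_1|^2+O(1),\qquad\text{while}\qquad\rho=-d_i\log|z_1|^2+O(1).$$

So $u/\rho$ extends continuously across a dense Zariski open subset of $D_i$, with value $-b_i/d_i$. By (BT), these subsets carry all the mass of $\lambda$.

Extend $u/\rho$ by zero on the rest of $D$. The result is a bounded Borel function on $Z$ that is continuous at $\lambda$-almost every point. Weak convergence of positive measures applies to such functions. Hence

$$\frac1t\int u\,d\lambda_t=\int\frac u\rho\,d\lambda_t\longrightarrow-\sum b_i\,\nu_*D_i\cdot H^{n-1}=-\deg\mathcal F.$$

**Step 3. The degree formula.** On $U$, the first Chern form of $(\mathcal F,h)$ is $-dd^cu$. The curvature formula for a subbundle [Kob, Ch. I, §6 and Ch. V, §8] and Lemma 1 give

$$-n\,dd^cu\wedge\omega^{n-1}=\big(r\kappa-|\bar\partial p|^2\big)\,\omega^n.$$

Divide (5) by $t$ and let $t\to\infty$. The left side tends to $-\deg\mathcal F$ by Step 2. The first term on the right tends to zero, since $\mathbf 1_{\{\rho<t\}}u/t$ is uniformly bounded and tends to zero pointwise. In the second term, $(1-\rho/t)_+$ increases to $1$, so monotone convergence applies. We obtain

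$$\boxed{\;n\deg\mathcal F=r\kappa\,H^n-\int_U|\bar\partial p|^2\,\omega^n.\;}\tag{6}$$

**Step 4. Conclusion.** Taking $\mathcal F=\mathcal V$ in (6) gives $\mu(\mathcal V)=\kappa H^n/n$. So (6) shows that $\mu(\mathcal F)\le\mu(\mathcal V)$ for every saturated $\mathcal F$. That is, $\mathcal V$ is semistable.

If $\mu(\mathcal F)=\mu(\mathcal V)$, then $p$ is holomorphic on $U$. It has operator norm $1$ for $h$, so by Lemma 2(1) it is locally bounded on $Y^\circ$. It therefore extends to $Y^\circ$ by Riemann's theorem, and to $Y$ by reflexivity. The extension is an idempotent endomorphism of $\mathcal V$, algebraic by GAGA. Its image is saturated and agrees with $\mathcal F$ on $U$, so it equals $\mathcal F$. Thus every saturated subsheaf of slope $\mu(\mathcal V)$ is a direct summand.

Write $\mathcal V$ as a direct sum of indecomposable sheaves. By semistability each summand is semistable of slope $\mu(\mathcal V)$. If a summand were not stable, it would contain a nonzero proper saturated subsheaf of that slope. This subsheaf would split off from $\mathcal V$, hence from the summand, a contradiction. So $\mathcal V$ is polystable. ∎

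## Appendix. Proof of the Laplacian estimate (L)

This is the Aubin–Yau estimate with Tsuji's barrier and Păun's treatment of the right-hand side, as in [Pău, BBEGZ, Gue13]. We choose the approximating equations so that $\varphi$ is a subsolution, which makes the uniform bound and the convergence elementary. Constants are independent of $j$.

**Approximation.** Put $\psi^+=\ell_{R^+}$ and $\psi^-=2\varphi+\ell_{R^-}$. Then (2) reads $\omega^n=e^{\varphi+\psi^+-\psi^-}\eta^n$. By Demailly's regularization theorem (see [BK]), there are smooth functions $\psi_j^\pm\downarrow\psi^\pm$ with $dd^c\psi^\pm_j\ge-C\eta$.

Since $e^{\psi^+}$ is continuous, $e^{\psi_j^+}\to e^{\psi^+}$ uniformly by Dini's theorem. Replacing $(\psi_j^+)$ alone by a subsequence, we may assume that $e^{\varphi-\psi_j^-}(e^{\psi_j^+}-e^{\psi^+})\le j^{-n}$. With $F_j=\psi_j^+-\psi_j^-$, this gives

$$e^{\varphi+F_j}\eta^n\le\omega^n+j^{-n}\eta^n\le(\omega+\eta/j)^n.$$

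The Aubin–Yau theorem provides smooth Kähler forms

$$\omega_j=\theta+\eta/j+dd^c\varphi_j\qquad\text{with}\qquad\omega_j^n=e^{\varphi_j+F_j}\eta^n.$$

By the comparison principle [GZ],

$$\int_{\{\varphi_j<\varphi\}}e^{\varphi+F_j}\eta^n\le\int_{\{\varphi_j<\varphi\}}(\omega+\eta/j)^n\le\int_{\{\varphi_j<\varphi\}}e^{\varphi_j+F_j}\eta^n.$$

Hence $\varphi_j\ge\varphi$ almost everywhere, and so $\varphi_j\ge-C$.

Next, $\int e^{\varphi_j+F_j}\eta^n=\int(\theta+\eta/j)^n\to\int\omega^n$, and $F_j\ge\psi^+-\psi_1^-\in L^1$. Convexity of the exponential gives $\int\varphi_j\,\eta^n\le C$. Since $dd^c\varphi_j\ge-C\eta$, it follows that $\varphi_j\le C$. A subsequence then converges in $L^1$ and almost everywhere to some $\varphi_\infty\ge\varphi$. Fatou's lemma gives $\int e^{\varphi_\infty-\varphi}\omega^n\le\int\omega^n$. So $\varphi_\infty=\varphi$ almost everywhere, and $\omega_j\to\omega$ weakly along this subsequence.

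**Maximum principle.** Put $S=\operatorname{tr}_\eta\omega_j$, $S'=\operatorname{tr}_{\omega_j}\eta$ and $\square=\operatorname{tr}_{\omega_j}dd^c$. The Aubin–Yau inequality [Siu, pp. 98–99] states that

$$\square\log S\ge-S^{-1}\operatorname{tr}_\eta\operatorname{Ric}\omega_j-CS'.$$

For large $C$, the form $\gamma=C\eta+dd^c\psi_j^-$ is nonnegative and dominates $\operatorname{Ric}\omega_j=\operatorname{Ric}\eta-dd^c(\varphi_j+F_j)$. As $\operatorname{tr}_\eta\gamma\le S\operatorname{tr}_{\omega_j}\gamma$, there is a constant $A>1$ with

$$\square(\log S+\psi_j^-)\ge-(A-1)S'.$$

Off $E$ we have $dd^c(\ell_E-\varphi_j)\ge\eta-\omega_j$. Therefore the function

$$Q=\log S+\psi_j^-+A(\ell_E-\varphi_j)$$

satisfies $\square Q\ge S'-An$ off $E$. It tends to $-\infty$ along $E$, so it attains its maximum off $E$. At a maximum point $S'\le An$, and hence

$$S\le e^{\varphi_j+F_j}(S')^{n-1}\le Ce^{F_j}.$$

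At that point $Q\le C+\psi_j^++A(\ell_E-\varphi_j)\le C'$. So $Q\le C'$ everywhere. Since $\psi_j^-\ge\ell_{R^-}-C$ and $\varphi_j\le C$, we get $\omega_j\le Ce^{-A\ell_E-\ell_{R^-}}\eta$ on $Z\setminus\Sigma$. Letting $j\to\infty$ proves (L). ∎
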